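\documentclass[aps,prd,onecolumn,11pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Fb}{\overline{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\tg}{\tilde{\gamma}}
\begin{document}

\title{Consistent interactions of exterior form gauge fields to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, to all orders in the coupling constant, the consistent
local Poincar\'e-invariant deformations of any set of free Maxwell-like
forms of degrees $2\le p\le n-1$ in $n$ dimensions, with or without
matter fields. Every deformation is equivalent to an explicit action
built from an arbitrary function of the field strengths and matter
fields, and from one exterior polynomial $W$ of degree $n+1$. The only
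constraint is a quadratic algebraic equation for $W$. In particular, a
vertex that is unobstructed at second order is unobstructed at all
orders. We also determine when two of these actions differ by a field
redefinition. The constraint is written out for forms of two different
degrees.
\end{abstract}

\maketitle

Gauge invariance leaves antisymmetric tensor fields few ways to
interact. For forms of degree at least two, Henneaux and Knaepen
showed that a vertex consistent to first order in the coupling is a
function of the field strengths and their derivatives, plus potentials
multiplied by exterior polynomials in the field strengths and their
duals \cite{HK1,HK2}. They completed several families of vertices to
all orders, among them the Freedman-Townsend \cite{FT} and
Chapline-Manton \cite{CM} couplings, and noted that superposing
vertices brings further constraints. Other particular models have been
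constructed since \cite{models}, and the rigidity of the
Freedman-Townsend model itself is known \cite{rigid}. For a general
system, however, we know of no determination of the higher-order
constraints, or of all the theories that satisfy them. This paper gives
both, and identifies the theories that are equivalent.

The free action, in Minkowski space of dimension $n$, is
\begin{equation}
I_0=\int L_0(F,\phi),\qquad L_0=\tfrac12F^a\Fb_a+L_{\rm m}(\phi).
\label{free}
\end{equation}
Here $F^a=dA^a$ and $\Fb_a=-{*F^a}$, the finitely many potentials $A^a$
have degrees $2\le p_a\le n-1$, and wedge symbols are omitted. The
matter fields $\phi$, which may be absent, are finitely many bosons or
fermions. Their Lagrangian $L_{\rm m}$ is quadratic and Poincar\'e
invariant. It has no gauge symmetry, meaning that the determinant of
its kinetic operator is a nonzero polynomial in the derivatives. The
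gauge symmetry of (\ref{free}) is $\delta^0_\Lambda A^a=d\Lambda^a$.
We write $\Phi=(A,\phi)$ and $\cE=\delta I_0/\delta\Phi$, and use
$\approx$ for equality modulo $\cE$ and its derivatives.

An expression is called local if it is polynomial in the fields and
their derivatives, has no explicit coordinate dependence, and is
covariant under the connected Lorentz group. Finite-dimensional Lorentz
representations are completely reducible, so every solvable covariant
linear equation below has a covariant solution. Functionals are local
$n$-forms modulo exact ones. Series in the coupling $g$ are formal, and
local at each order.

A deformation $I=I_0+gI_1+\dots$ is {\it consistent} if
$\delta_\Lambda I=0$ for some local transformation
$\delta_\Lambda=\delta^0_\Lambda+O(g)$ of all the fields, linear in
$\Lambda$ and its derivatives \cite{BH}. Nothing is assumed about the
gauge algebra or the number of derivatives. Two deformations are
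{\it equivalent} if they are related by a local redefinition
$\Phi\to\Phi+O(g)$.

The closest earlier result on all orders is due to Pulmann, \v{S}evera
and Valach \cite{PSV}. In a study of dualities, they constructed
$n$-dimensional gauge theories by placing a topological model of AKSZ
type \cite{AKSZ} on a slab, with one topological and one
metric-dependent boundary condition (see also \cite{DDG} for a
construction by flat gauging). Our action is a gauge-fixed form of
their ``sandwich,'' evaluated as a Hamilton-Jacobi function in the
manner of \cite{CMW}. Part (a) of the theorem below is therefore in
substance theirs. We prove it directly because we need the gauge
variation also when the topological model is inconsistent. The new
results are parts (b) and (c): there are no other consistent
deformations, and all equivalences between them are of a specified kind.

To state the theorem, let $\cP$ be the free graded-commutative algebra
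on variables $Z^i=(X^a,Y_a)$ with
\[
\deg X^a=p_a+1,\qquad \deg Y_a=n-p_a-1 .
\]
These are the degrees of $F^a$ and $\Fb_a$, but $\cP$ is not truncated
at degree $n$. Let $\cP^k_+$ be the space of polynomials of degree $k$
that vanish at $X=0$. Derivatives of $P\in\cP$ are defined by
$\delta P=\delta X^aP_a+P^a\delta Y_a$, and $\partial_i$ is the left
derivative. For $P\in\cP^k_+$ we set
\begin{equation}
\hat P_a=\int_0^1P_a(tX,Y)\,dt,\qquad\text{so that}\qquad
X^a\hat P_a=P .
\label{hat}
\end{equation}
In spacetime expressions $\hat P_a$ is evaluated at $(X,Y)=(F,\Fb)$.
Given forms $v^i$, the derivation $\iota_v=v^i\partial_i$ acts on the
arguments of polynomials, and passes through all other factors with the
usual signs. In particular $\iota_A=A^a\partial/\partial X^a$ and
$\iota_\Lambda=\Lambda^a\partial/\partial X^a$.

A theory is specified by a pair $(W,L)$. The first entry is a series
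$W=gW_1+g^2W_2+\dots$ with coefficients in $\cP_+^{n+1}$. The second is
a local $n$-form $L(X,\phi)=L_0(X,\phi)+O(g)$, taken modulo exact forms,
in which the $X^a$ are unconstrained $(p_a+1)$-forms. From $W$ we
define an odd derivation $Q$, curvatures $R^i=(R^a,R_a)$, and a series
$U$ with coefficients in $\cP_+^{n+2}$:
\begin{equation}
QX^a=W^a,\qquad QY_a=(-1)^{p_a}W_a,\qquad R^i=dZ^i-QZ^i,\qquad
U=W^aW_a .
\label{Q}
\end{equation}
For $w$ of degree $n+1$ one has $Qw=W^aw_a+w^aW_a$, which is the first
variation of $U$ under $W\to W+w$. Taking
$w=\delta X^aW_a+W^a\delta Y_a$ gives
\begin{equation}
\delta U=(Q^2X^a)\,\delta Y_a-\delta X^a\,Q^2Y_a .
\label{Q2}
\end{equation}
Thus $U=0$ if and only if $Q^2=0$.

Introduce auxiliary forms $X^a(t)$, $Y_a(t)$, with $0\le t\le1$ and
$X^a(0)=0$, and the action
\begin{equation}
S=\int L\big(X(1),\phi\big)
+\int_0^1\!dt\int\Big[(dA^a-\dot X^a)Y_a+A^aW_a(X,Y)\Big].
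\label{S}
\end{equation}
The fields $A$ and $\phi$ do not depend on $t$. The auxiliary equations
are
\begin{equation}
\dot X^a=dA^a+\iota_AQX^a,\qquad \dot Y_a=\iota_AQY_a,\qquad
Y_a(1)=\frac{\delta L}{\delta X^a}\big(X(1),\phi\big).
\label{aux}
\end{equation}
At $g=0$ they give $X=tF$ and $Y=\Fb$. At each higher order they
determine first $X(t)$, then $Y(1)$, then $Y(t)$. The solution is
unique, local, and polynomial in $t$ at each order. We denote by
$I[W,L]$ the value of $S$ on this solution. It is a deformation of
$I_0$ that involves only the original fields. Since $S$ is stationary
in $X$ and $Y$,
\begin{equation}
I[W+g^kw,L+g^k\ell]=I[W,L]
+g^k\!\int\big(\ell(F,\phi)+A^a\hat w_a\big)+O(g^{k+1}).
\label{shift}
\end{equation}
For $k=1$ these are the vertices of \cite{HK1}.

Finally, a {\it move of order} $k\ge1$ is the flow of $(W,L)$, from
$s=0$ to $s=1$, defined by
\begin{equation}
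\partial_sW=g^kQK,\qquad \partial_sL=g^k(E-K),\qquad
E=\tau_aR^a+\tau^aR_a+\tau\cdot\frac{\delta L}{\delta\phi}.
\label{move}
\end{equation}
Here $K\in\cP^n_+$ and the local coefficients $\tau_a,\tau^a,\tau$,
which depend on $X$ and $\phi$, are held fixed. In $E-K$ one
substitutes $Y_a=\delta L/\delta X^a$. The flow integrates uniquely
order by order. Since $QK=W^aK_a-K^aW_a$, it acts on $W$ by the
canonical transformation $\delta X^a=-K^a$, $\delta Y_a=K_a$, which
preserves the locus $X=0$. It also preserves the equation $U=0$,
because $\partial_sU=g^kQ^2K$ is linear in $U$ by (\ref{Q2}).

\vskip .2cm
\noindent{\bf Theorem:} {\it
(a) If $W$ satisfies
\begin{equation}
W^aW_a=0\quad\text{in }\cP[[g]],
\label{master}
\end{equation}
then $I[W,L]$ is consistent for every $L$.

\noindent (b) Every consistent deformation of (\ref{free}) is
equivalent to some $I[W,L]$ with $W$ satisfying (\ref{master}).

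\noindent (c) Two such actions $I[W,L]$ and $I[W',L']$ are equivalent
if and only if $(W',L')$ is obtained from $(W,L)$ by successive moves
of orders $1,2,3,\dots$.

\noindent Statements (a) and (b) also hold with all equations read
modulo a fixed power of $g$.}

\vskip .2cm
\noindent{\bf Proof:} We compute the gauge variation of $I[W,L]$ for
arbitrary $W$, and show that no counterterm can cancel it unless $U=0$.
Parts (b) and (c) then follow by induction on the order.

\vskip .1cm
\noindent{\it 1. The gauge variation.} Let $\bZ^i$ be arbitrary forms
on the slab $[0,1]\times\mathbb R^n$, with differential
$\bd=d+dt\,\partial_t$ and curvatures $\bR^i$. Set
$\bL=W(\bZ)-\bd\bX^a\,\bY_a$. For any variation,
\[
\delta\bL+\bd(\delta\bX^a\bY_a)
=-\bR^a\delta\bY_a-(-1)^{p_a}\delta\bX^a\bR_a .
\]
Insert $\delta\bZ^i=\bd\epsilon^i+\iota_\epsilon QZ^i$, where
$\deg\epsilon^i=\deg Z^i-1$, and sort the right side by powers of $W$.
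The terms without $W$ are exact. The linear terms are
$\iota_{\bd\epsilon}W-\iota_\epsilon(\bd\bZ^i\partial_iW)
=\bd\,\iota_\epsilon W$. The quadratic terms are
$(\iota_\epsilon W^a)W_a+(-1)^{p_a}W^a\iota_\epsilon W_a
=\iota_\epsilon U$. Hence
\begin{equation}
\delta\bL=\iota_\epsilon U+\bd\big[\iota_\epsilon W-\delta\bX^a\bY_a
-\bX^a\bd\epsilon_a-(-1)^{p_a}\epsilon^a\bd\bY_a\big].
\label{bulk}
\end{equation}

The second term of (\ref{S}) is the integral of $\bL$ for
\begin{equation}
\bX^a=X^a+dt\,A^a,\qquad \bY_a=Y_a .
\label{slice}
\end{equation}
Take $\epsilon^a=e^a(t)-dt\,\Lambda^a$ and $\epsilon_a=e_a(t)$, and put
$\Xi^i=(\iota_A\iota_e-\iota_\Lambda)QZ^i$. The $dt$ components of
$\delta\bX^a$ and $\delta\bY_a$ are then $d\Lambda^a+\dot e^a+\Xi^a$
and $\dot e_a+\Xi_a$. We choose $e$ to satisfy
\begin{equation}
e^a(t)=t\int_0^1\Xi^a\,dt'-\int_0^t\Xi^a\,dt',\qquad
e_a(t)=\int_t^1\Xi_a\,dt' .
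\label{e}
\end{equation}
Because $Q=O(g)$, iteration gives a unique solution, and $e=O(g)$. The
variation now preserves the form (\ref{slice}), with
\begin{equation}
\delta_\Lambda A^a=d\Lambda^a+\int_0^1\Xi^a\,dt,\qquad
\delta_\Lambda\phi=0 .
\label{gauge}
\end{equation}

At $t=1$ we have $e=0$. Thus $\delta Z(1)=0$, the first term of
(\ref{S}) is unchanged, and the bracket in (\ref{bulk}) pulls back to
zero. At $t=0$ we have $X^a=e^a=0$. Since $W$ and all its
$Y$-derivatives vanish at $X=0$, we get $\delta X(0)=0$, and the bracket
pulls back to zero there too. On the solution of (\ref{aux}) the
variations of $X$ and $Y$ do not contribute to $\delta S$. Therefore
\begin{equation}
\delta_\Lambda I[W,L]
=\int_0^1\!dt\int(\iota_A\iota_e-\iota_\Lambda)U .
\label{defect}
\end{equation}
This proves (a). It also shows that if $U=g^ku+O(g^{k+1})$, then
\begin{equation}
\delta_\Lambda I[W,L]=-g^k\!\int\Lambda^a\hat u_a+O(g^{k+1}).
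\label{leading}
\end{equation}

\vskip .1cm
\noindent{\it 2. The field equations.} Suppose $U=0$. The first two
equations (\ref{aux}) say that $\bR^i$ has no $dt$ component. The
Bianchi identity $\bd\bR^i=-\bR^j\partial_jQZ^i$, the condition
$X(0)=0$ and the variation of $A$ in (\ref{S}) give, respectively,
\begin{equation}
\dot R^i=-\iota_A(R^j\partial_jQZ^i),\qquad R^a(0)=0,\qquad
\int_0^1R_a\,dt=-(-1)^{p_a}\frac{\delta I}{\delta A^a},
\label{R}
\end{equation}
where $\iota_A$ does not act on $R$. Solved order by order, these
relations express every $R^i(t)$ as a linear combination, with local
coefficients, of the undifferentiated components of
$\delta I/\delta A$. Also $\delta I/\delta\phi=\delta L/\delta\phi$.

\vskip .1cm
\noindent{\it 3. Cohomology of the free theory.} We use two standard
facts \cite{BBH}.

(P) A closed local form of degree $<n$ that is homogeneous of positive
degree in a set of unconstrained fields is exact. Its coefficients may
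depend on other fields subject to field equations. Indeed, the homotopy
operator involves only total derivatives and derivatives with respect
to the unconstrained fields, so it preserves the ideal of those
equations.

(N) If $T\cdot\cE=dj$ with $j\approx0$, then the variation
$\delta\Phi=T$ is the sum of a transformation $\delta^0_{\Lambda'}$
with local parameters and a trivial transformation $\mu(\cE)$, where
$\mu$ is a graded skew-adjoint differential operator. This follows from
the acyclicity of the Koszul-Tate complex, and it holds in the presence
of spectator fields. It applies to every symmetry of $I_0$ that is
linear in arbitrary functions $\Lambda$, since integrating by parts
the derivatives of $\Lambda$ produces such a $j$.

We call a form {\it invariant} if it depends only on $F$, $\phi$ and
their derivatives.

\vskip .1cm
\noindent{\bf Lemma 1:} {\it (i) If $\omega$ is invariant, of degree
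$\le n-2$, and $d\omega\approx0$, then $\omega\approx P(F,\Fb)+d\rho$
with $P\in\cP$ and $\rho$ invariant. (ii) If $P\in\cP$ has degree
$\le n-1$ and $P(F,\Fb)\approx d\rho$ with $\rho$ invariant, then $P=0$
in $\cP$.}

\vskip .1cm
Without matter and for $p_a\le n-2$, statement (i) is contained in
Theorem 2.2 and Sec.~2.3 of \cite{HKS}. An $(n-1)$-form adds to the
on-shell invariants only the constant $\Fb_a$, so (i) persists in its
presence. It remains to show that a weakly closed form of positive
degree in $\phi$ is weakly exact. By polarization we may take $\omega$
linear in one copy of $\phi$, with all other fields on shell. Write the
matter equation as $\mathcal D\phi=0$. Then
$d\omega=\nu(\mathcal D\phi)$ for a linear differential operator $\nu$.
The derivatives of $\mathcal D\phi$ are independent, so $d\nu(\psi)=0$
for an unconstrained $\psi$. Since $\nu$ has form degree $<n$, (P) gives
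$\nu(\psi)=d\nu'(\psi)$. Then $\omega-\nu'(\mathcal D\phi)$ is closed,
and hence exact by (P).

For (ii), evaluate on constant $F$ and $\phi=0$. This gives
$P(F,\Fb)=0$ for all constant $F$. Suppose that a monomial $M$ occurs
in $P$. By rescaling the $F^a$ separately, we may discard the monomials
whose number of factors from some pair $(X^a,Y_a)$ differs from that of
$M$. As $\deg M<n$, at most one member of each pair occurs in $M$.
Assign to the factors of $M$ disjoint sets of spatial indices, of sizes
equal to their degrees. For each variable in $M$, choose the
corresponding form $F^a$ or $\Fb_a$ to be the sum of the basis forms of
its index sets. Every term of its dual then contains $dx^0$. Setting
$dx^0=0$ kills all remaining monomials except $M$, which becomes a
nonzero multiple of a basis form. This contradiction proves (ii).

\vskip .1cm
\noindent{\bf Lemma 2:} {\it (i) Let $u\in\cP_+^{n+2}$, and let $v$ be
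a local $n$-form with
$\delta^0_\Lambda v\approx\Lambda^a\hat u_a+d(\cdot)$. Then $u=0$, and
$v\approx\ell+A^a\hat w_a+d(\cdot)$ with $\ell$ invariant and
$w\in\cP_+^{n+1}$.
(ii) Let $\ell+A^a\hat w_a\approx dm$, with $\ell$ invariant and
$w\in\cP_+^{n+1}$. Then $w=0$, and $m\approx m_0-A^a\hat K_a+d(\cdot)$
with $m_0$ invariant and $K\in\cP^n_+$.}

\vskip .1cm
The description of $v$ is the theorem of \cite{HK1,HK2}, here with
matter allowed. Related results at other ghost numbers are in
\cite{Kn}. We derive all the statements together, using the total
differential as in \cite{Br}.

Introduce the ghosts $C^a_j$, of ghost number $j$ and form degree
$p_a-j$, with $\gamma A^a=-dC_1^a$, $\gamma C^a_j=-dC^a_{j+1}$ and
$\gamma C^a_{p_a}=0$. Put $\tg=\gamma+d$ and
$\theta^a=A^a+C^a_1+\dots+C^a_{p_a}$, so that $\tg\theta^a=F^a$. The
total degree is the form degree plus the ghost number. We work modulo
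the free field equations.

As generators of the algebra one can take the $dx^\mu$, the invariants,
the undifferentiated $C^a_{p_a}$, and contractible pairs $(y,\gamma y)$
(see \cite{HK2}, proof of Lemma 4.2). The field equations involve only
the invariants. We may replace $C^a_{p_a}$ by $\theta^a$ and $\gamma y$
by $\tg y$, because the corrections contain the nilpotent $dx^\mu$. The
complex is thus the direct sum of an acyclic complex and the algebra
$\mathcal K$ of polynomials in $\theta$ with invariant forms as
coefficients. On $\mathcal K$ we have $\tg=d+\kappa$, where $d$ acts on
the coefficients and $\kappa=F^a\partial/\partial\theta^a$. We also
write $\kappa$ for $X^a\partial/\partial\theta^a$ on $\cP[\theta]$.
There it is acyclic in positive $\theta$-degree, since its
anticommutator with $\theta^a\partial/\partial X^a$ counts the factors
$X$ and $\theta$.

In case (i) put $J_a=\hat u_a$ and $\sigma=\theta^aJ_a$. In case (ii)
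put $J_a=\hat w_a$ and $\sigma=\ell+\theta^aJ_a$. In both cases
$\tg\sigma=0$, because spacetime forms of degree $>n$ vanish. By
hypothesis, $\sigma-\tg(v+v_1)$ has ghost number $\ge2$ in case (i),
for some $v_1$ of ghost number one, and $\sigma-\tg m$ has ghost number
$\ge1$ in case (ii). All components of these remainders have form
degree $<n$. The component of lowest ghost number is $d$-closed, and
hence $d$-exact by (P). Removing components one after another, we obtain
$\sigma=\tg\eta$. Here $\eta$ has total degree $\le n$, and its
component of ghost number zero is $v$ or $m$. After subtracting a
$\tg$-exact term, we may assume $\eta\in\mathcal K$.

Expand $\eta=\sum_r\eta_r$ by the number of factors $\theta$. For
$r\ge1$,
\begin{equation}
d\eta_r=\delta_{r1}\,\theta^aJ_a-\kappa\eta_{r+1}.
\label{chain}
\end{equation}
Since every $p_a\ge2$, the coefficients of $\eta_r$ have form degree at
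most $n-2$. We proceed downward from the largest $r$, assuming
$\eta_{r+1}\in\cP[\theta]$. By Lemma 1(ii), the right side of
(\ref{chain}) vanishes in $\cP[\theta]$. By Lemma 1(i), $\eta_r$ then
lies in $\cP[\theta]$ up to a term $d\rho$. Subtracting $\tg\rho$
removes this term and otherwise changes only $\eta_{r-1}$.

At $r=1$ we find $\theta^aJ_a=\kappa\eta_2$ in $\cP[\theta]$. Applying
$\kappa$ gives $X^aJ_a=0$. By (\ref{hat}) this means $u=0$ or $w=0$, so
$J_a=0$. Hence $\kappa\eta_r=0$ for all $r\ge2$. These terms are
$\kappa$-exact in $\cP[\theta]$, and therefore $\tg$-exact. The same
holds for $\eta_1-\theta^a\hat P_a$, where $P=\kappa\eta_1$. Thus
$\eta=\eta_0+\theta^a\hat P_a+\tg(\cdot)$. The component of ghost number
zero gives the lemma, with $w=P$ in (i) and $K=-P$ in (ii).

\vskip .1cm
\noindent{\it 4. Completeness.} Let $I$ be consistent, with gauge
transformation $\delta_\Lambda$. Suppose that, after a field
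redefinition,
\begin{equation}
I=I[W,L]+g^k\!\int v+O(g^{k+1}),\qquad U=g^ku+O(g^{k+1}).
\label{ind}
\end{equation}
This holds for $k=1$ with $W=0$ and $L=L_0$. Let $\delta'_\Lambda$ be
the transformation (\ref{gauge}) of the pair $(W,L)$. By
(\ref{leading}), $\delta'_\Lambda I=O(g^k)$.

We first arrange that $\delta_\Lambda=\delta'_\Lambda+O(g^k)$. Suppose
that $\delta'_\Lambda-\delta_\Lambda=g^jT+O(g^{j+1})$ with $1\le j<k$.
Then $T$ is a symmetry of $I_0$ linear in $\Lambda$. By (N),
$T=\delta^0_{\Lambda'}+\mu(\cE)$, with $\Lambda'$ and $\mu$ linear in
$\Lambda$. The transformation
\[
\delta_\Lambda+g^j\big[\delta_{\Lambda'}+\mu(\delta I/\delta\Phi)\big]
\]
is again a symmetry of $I$, and it agrees with $\delta'_\Lambda$ to one
more order. Finitely many such replacements suffice.

By (\ref{leading}), the coefficient of $g^k$ in $\delta_\Lambda I=0$
now gives
\[
\delta^0_\Lambda v\approx\Lambda^a\hat u_a+d(\cdot).
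\]
Lemma 2(i) shows that $u=0$ and that
$\int v=\int(\ell+A^a\hat w_a+T\cdot\cE)$ for some local $T$. We remove
the last term by $\Phi\to\Phi-g^kT$, and replace $(W,L)$ by
$(W+g^kw,L+g^k\ell)$. Since $W=O(g)$, this changes $U$ only by
$O(g^{k+1})$. By (\ref{shift}), relation (\ref{ind}) now holds with
$k+1$ in place of $k$. Each order in $g$ is modified finitely many
times, so the redefinitions and the pairs converge as formal series.
This proves (b). Step $k$ uses only $\delta_\Lambda I=O(g^{k+1})$, which
gives the truncated statement.

\vskip .1cm
\noindent{\it 5. Equivalences.} The $dt$ component of the identity
$QK=\bd K-\bR^i\partial_iK$ is
\[
\iota_AQK=\dot K-d\,\iota_AK-\iota_A(R^i\partial_iK).
\]
The integral of $\dot K$ cancels the term $-K$ in (\ref{move}), because
$K$ vanishes at $t=0$. Along a move we therefore have
\begin{equation}
\partial_sI=g^k\!\int\Big[E\big|_{t=1}
-\int_0^1\iota_A(R^i\partial_iK)\,dt\Big].
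\label{flow}
\end{equation}
By step 2 the bracket equals $T_s\cdot\delta I/\delta\Phi$ for a local
$T_s$. Integrating in $s$ shows that the move is induced by a
redefinition $\Psi_0:\Phi\to\Phi+g^kT^0+O(g^{k+1})$. Composing these
redefinitions proves sufficiency in (c). At $g=0$ the bracket gives
\begin{equation}
T^0\cdot\cE=E^0-K(F,\Fb)+d(A^a\hat K_a),
\label{T0}
\end{equation}
where $E^0$ is $E$ for the pair $(0,L_0)$.

Conversely, suppose that $I[W',L']=I[W,L]\circ\Psi$ and that, modulo
$g^{k+1}$,
\[
\Psi=\Phi+g^kT,\qquad W'=W+g^kw,\qquad L'=L+g^k\ell .
\]
For equivalent actions this holds with $k=1$. By (\ref{shift}),
$T\cdot\cE=\ell+A^a\hat w_a-dm$ for some $m$. Lemma 2(ii) gives $w=0$
and $m\approx m_0-A^a\hat K_a+d(\cdot)$. Hence
$\ell+K-dm_0\approx0$.

Regarded as a function of unconstrained $X$, this last form lies in the
differential ideal generated by $dX^a$, $d{*X^a}$ and
$\delta L_{\rm m}/\delta\phi$. Integrate by parts, and absorb the
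weakly vanishing boundary term in $m_0$. The result is
$\ell=E^0-K+dm_0$ for suitable $\tau_a,\tau^a,\tau$. The move of order
$k$ with these data takes $(W,L)$ to a pair that agrees with $(W',L')$
modulo $g^{k+1}$.

By (\ref{T0}), $(T-T^0)\cdot\cE=dj$ with $j\approx0$. So (N) gives
$T-T^0=\delta^0_{\Lambda'}+\mu(\cE)$. This is the lowest order of the
exact symmetry $\delta_{\Lambda'}+\mu(\delta I/\delta\Phi)$ of
$I=I[W,L]$. Let $\Gamma$ be the exponential of $g^k$ times that
symmetry. Then $\Psi_0^{-1}\circ\Gamma^{-1}\circ\Psi$ relates the action
of the moved pair to $I[W',L']$, and it equals the identity modulo
$g^{k+1}$. Induction on $k$ proves (c). \hfill$\square$

\vskip .2cm

The theorem settles the obstruction problem for first-order vertices.
{\it The vertex $\int(\ell+A^a\hat w_a)$ can be continued to second
order if and only if $w^aw_a=0$, and $I[gw,L_0+g\ell]$ then continues
it to all orders.} Necessity is the case $k=2$ of step 4, started from
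the pair $(gw,L_0+g\ell)$. Invariant vertices, with any number of
derivatives, thus neither create obstructions nor remove them. By (c),
the class of $W$ under the canonical transformations in (\ref{move}) is
an invariant of the theory. In particular, the Lagrangian can be
brought to a function of $dA$, $\phi$ and their derivatives exactly
when $W=0$. By (b) and (\ref{gauge}), the matter fields can always be
chosen gauge invariant.

The form of the field equations is also fixed. Put $\mathcal F=X(1)$
and $\mathcal G=Y(1)$. By (\ref{R}), the equations for $A$ are
equivalent to $R^i(1)=0$, that is, to
\begin{equation}
d\mathcal F^a=W^a(\mathcal F,\mathcal G),\qquad
d\mathcal G_a=(-1)^{p_a}W_a(\mathcal F,\mathcal G),\qquad
\text{with}\quad\mathcal G_a=\frac{\delta L}{\delta\mathcal F^a}.
\label{maxwell}
\end{equation}
The forms $\mathcal F$ and $\mathcal G$ are gauge invariant on shell,
since the symmetry of step 1 maps solutions of (\ref{S}) to solutions
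and fixes $Z(1)$. Polynomial Bianchi identities supplemented by a
constitutive relation are the starting point of work on flux
quantization \cite{SS}. For deformations of (\ref{free}), they follow
from locality and gauge invariance.

Reducibility, which we did not assume, is preserved as well. By
(\ref{R}), the forms $\delta I/\delta A^a$ are related by an invertible
matrix to the curvatures $R_a(0)$ of the differential $Q|_{X=0}$. The
Noether identities are their Bianchi identities $\nabla R(0)=0$, where
$\nabla=d+O(g)$ squares to zero on shell.

The familiar models are special cases of (\ref{S}). If $W$ does not
depend on $Y$, then $X=tF$ and $W$ contributes a Chern-Simons term. If
$W$ is linear in $Y$, the first equation (\ref{aux}) involves only $X$
and $A$, and $X(1)$ is a Chapline-Manton field strength. If $W$ is
linear in $X$, then $Y$ is independent of $t$, and one obtains the
first-order action of Freedman-Townsend type
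\[
\int\big[L(\mathcal F,\phi)+(dA^a-\mathcal F^a)Y_a+A^aW_a(Y)\big].
\]

As an illustration, take the system of \cite{HK1} with two degrees
$2\le p<q\le n-2$, now with all its vertices present together. Let
$a,b$ label the $p$-forms and $A,B,C$ the $q$-forms. Counting degrees
gives
\begin{equation}
W=X^Af_A+X^a\rho_a{}^bY_b+X^Ac_A{}^aY_a+P(X^a,Y_A)+D(X^a,X^A).
\label{two}
\end{equation}
Here $f_A$ is quadratic and $\rho_a{}^b$ linear in the $Y_B$, and both
occur only for $q=n-2$. The constants $c_A{}^a$ occur only for $q=p+1$.
Every monomial of the Chern-Simons polynomial $D$ contains some $X^A$.
There are three cases.

\vskip .1cm
\noindent(i) $q<n-2$. Then $f=\rho=0$. Separating the terms of
(\ref{master}) with and without $Y_a$ gives the complete set of
conditions,
\begin{equation}
P^Ac_A{}^a=0,\qquad X^Ac_A{}^a(P_a+D_a)+P^AD_A=0 .
\end{equation}
For $q>p+1$ only $P^AD_A=0$ remains. For $n=11$, $p=2$, $q=5$, no
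monomial of $W$ can contain a $Y$. The absence of symmetry-deforming
couplings found for this system in \cite{HK1} therefore holds at every
order.

\vskip .1cm
\noindent(ii) $q=n-2$ and $p<n-3$. Then $c=D=0$. The terms of
(\ref{master}) containing $X^A$ or $Y_a$ give the conditions of
\cite{HK1}: $f$ defines a Lie algebra and $\rho$ a representation. The
remaining terms give $Q_{f,\rho}P=0$, where $Q_{f,\rho}$ is built from
the first two terms of (\ref{two}). Thus $P$ must be a
Chevalley-Eilenberg cocycle with values in the polynomials in $X^a$,
and there is no other condition. An example in $n=2p+4$ is
$P=f^{ABC}Y_AY_BY_C\,h_{ab}X^aX^b$, where $f^{ABC}$ is the Cartan
three-cocycle of a semisimple algebra and $h_{ab}$ is an invariant
tensor.

\vskip .1cm
\noindent(iii) $q=n-2$ and $p=n-3$. Now $Y_A$ has degree one and $Y_a$
degree two. For $n\ge6$, $W$ is linear in $X$, and (\ref{master}) says
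that $Q^2=0$ on the $Y$'s. The solutions are the two-term $L_\infty$
algebras, so $f$ need not obey the Jacobi identity. If $c$ is an
invertible matrix, for instance, any $f$ is allowed, and $Q^2Y_A=0$
determines $\rho$ and $P$. For $n=5$ there is one further term,
$h_{ab}X^aX^b$. It is allowed exactly when $h$ is $\rho$-invariant and
$c_A{}^ah_{ab}=0$.

\vskip .1cm
In summary, consistency to all orders for forms of degree at least two
reduces to the single algebraic equation (\ref{master}). The action
(\ref{S}) gives all the theories, and the moves (\ref{move}) give all
the equivalences between them. These statements concern formal power
series on Minkowski space; we make no claim about convergence or global
properties. Steps 1 and 2 do not use the assumption $p_a\ge2$, so part
(a) and the equations (\ref{maxwell}) also hold in the presence of
one-forms. Part (b) does not. The bound on form degrees below
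(\ref{chain}) is then lost, and the Yang-Mills vertex and the gauging
of rigid symmetries give further deformations, which we have not
classified.

\end{document}
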